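# The optimal false-positive bound for time-shift coincidence detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Dyson, Barber and Holz bounded the family-wise error rate of Bonferroni-corrected time-shift p-values for two stationary β-mixing series. When many times are tested, their bound exceeds the nominal level $\alpha$ by a term of order $\sqrt{\alpha\tau/T}+\tau/T+\beta(\tau)$. We remove the square-root term, under the same assumptions, for every set of test times and any number of series. We also prove a matching lower bound for every prescribed decay of the mixing coefficients. This determines the worst-case excess error up to constant factors.

## 1. Results

### 1.1 Setting

Write $[n]=\{1,\dots,n\}$, $X_{a:b}=(X_a,\dots,X_b)$ and $\mathbf 1=(1,\dots,1)$. The mixing coefficient of a sequence $X=X_{1:T}$ is
$$
\beta_X(\tau)=\max_{1\le i<T-\tau} d_{\rm TV}\Big(\mathcal L(X_{1:i},X_{i+\tau+1:T}),\ \mathcal L(X_{1:i})\otimes\mathcal L(X_{i+\tau+1:T})\Big),
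$$
where an empty maximum is $0$.

Let $X^1,\dots,X^d$ be independent stationary sequences of length $T$. Fix a window $0\le\Delta<T$ and a measurable real-valued statistic $\psi$. Put $n=T-\Delta$ and
$$
\Psi_{\mathbf i}=\psi\big(X^1_{i_1:i_1+\Delta},\dots,X^d_{i_d:i_d+\Delta}\big),\qquad
p_t=n^{-d}\,\#\{\mathbf i\in[n]^d:\Psi_{\mathbf i}\ge\Psi_{t\mathbf 1}\}.
$$
For $d=2$, $p_t$ is the time-shift p-value of [1] for an event at time $t$. Given $\alpha\in[0,1]$ and a set $\mathcal T\subseteq[n]$ of $K\ge1$ test times, let
$$
\mathrm{FWER}=\mathbb P\Big(\min_{t\in\mathcal T}p_t\le\alpha/K\Big).
$$
For an arbitrary integer lag $\tau\ge0$, write
$$
m=\tau+\Delta,\qquad \varepsilon=m/n,\qquad \beta=\sum_{s=1}^d\beta_{X^s}(\tau).
$$

### 1.2 Previous results

To my knowledge, the best existing bound is that of Liang, Dyson, Barber and Holz [1, Theorem 2]. For $d=2$,
$$
\mathrm{FWER}\le\alpha+\min\big\{\sqrt{8\alpha\varepsilon},\ 2(K-1)\varepsilon\big\}+4\varepsilon+2\beta. \tag{1}
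$$
Under stationarity alone, they bound the error by a multiple of $\alpha$, about $4\alpha$ at best, and show that this factor is unavoidable. An earlier shift test requiring only stationarity is due to Harris [2].

For one series and one test, the problem is that of conformal prediction. There, Barber and Pananjady [3] improved the square-root rate of Oliveira et al. [4] to $\varepsilon+2\beta$. They proved sharpness when only the value of this bound is prescribed. Later work treats jackknife methods [5] and non-mixing processes [6]. Applying a single-test bound $K$ times multiplies its error by $K$, so these results do not remove the second term of (1).

### 1.3 New results

**Theorem 1.** For every $d\ge1$ and all $\psi,\mathcal T,\alpha,\tau$,
$$
\boxed{\ \mathrm{FWER}\le\alpha+C_d\,(\varepsilon+\beta),\ }
$$
where $C_d$ depends only on $d$. One may take $C_d=1000\,d(d+4)^2$.

Thus any number of tests, at any locations, obey a bound of the same order as a single test. The next theorem shows that this is optimal at every mixing rate. For $b:\{0,1,2,\dots\}\to[0,1]$, define
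$$
\mathcal R(b)=\min\Big\{1,\ \min_{\tau\ge0}\Big(\frac{\tau+\Delta}{n}+b(\tau)\Big)\Big\}.
$$

**Theorem 2.** Let $d\ge2$ and $1/n\le\alpha\le1/10$, with $\alpha n^2$ an integer. For every $b$ there are a statistic $\psi$ and independent stationary sequences, with $\beta_{X^s}(\tau)\le b(\tau)$ for all $s$ and $\tau$, such that
$$
\mathbb P(p_n\le\alpha)\ge\alpha+\mathcal R(b)/1200 .
$$

For these $d$ and $\alpha$, take the supremum over all $\psi$, all $\mathcal T$, and all processes with mixing coefficients at most $b$. The two theorems give
$$
\frac{\mathcal R(b)}{1200}\ \le\ \sup\mathrm{FWER}-\alpha\ \le\ dC_d\,\mathcal R(b).
$$
For fixed $\alpha$, $\Delta$ and $\gamma>0$, the orders of the excess, uniformly over $\mathcal T$, compare as follows.

| $b(\tau)$ | Bound (1) | Exact order |
|---|---|---|
| $1$ for $\tau<\tau_0$, then $0$ (with $1\le\tau_0\le n$) | $\sqrt{\tau_0/n}$ | $\tau_0/n$ |
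| $e^{-\gamma\tau}$ | $\sqrt{(\log n)/n}$ | $(\log n)/n$ |
| $(1+\tau)^{-\gamma}$ | $n^{-\gamma/(2\gamma+1)}$ | $n^{-\gamma/(\gamma+1)}$ |

The constant $C_d$ is large and has not been optimized, so (1) is numerically smaller unless $\varepsilon$ is very small. When the test times are numerous or clustered, we also obtain small constants.

**Proposition 3.** Let $1\le m\le n$, and let $G$ be the number of intervals $((g-1)m,gm]$ that meet $\mathcal T$. Then

(a) $\displaystyle \mathrm{FWER}\le\alpha+3d\varepsilon+2\beta+\frac{2dm\alpha}{K}\Big(1+\log_+\frac{K}{2dm}\Big)$;

(b) $\mathrm{FWER}\le\alpha+2d(G+1)\varepsilon+2\beta$.

For example, take $d=2$, $\mathcal T=[n]$, $\alpha=0.05$ and $\varepsilon=10^{-4}$. Apart from the common term $2\beta$, the excess is about $6.7\cdot10^{-3}$ in (1) and $7.8\cdot10^{-4}$ in (a).

### 1.4 Method

We start from the switching argument of [3] and [1]: rotate each series at random, at the price of deleting one block. Padding with dummy points, as we do below, is related to the cyclic embeddings of [5].

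The difficulty is to bound the probability that the deleted block changes the decision. We do this in two new steps. First, we merge nearby tests into one statistic. Second, we replace a suitably chosen block by an independent copy, which gives a contracting recursion for this probability. Discarding a dependency neighbourhood is a familiar device from Stein's method [7]. No outside result is needed in the proofs.

## 2. Scans and switching

### 2.1 Scans

A *scan* consists of:

- independent stationary sequences $W^1,\dots,W^d$ of length $N$;
- an integer $h\ge0$, and numbers $\beta_s\ge\beta_{W^s}(h)$ with sum $\beta$;
- a finite ordered set $\mathcal G$ of *tests*. Test $g$ has a time $t_g\in[N]$, a level $\alpha_g\ge0$, and real scores $S^g_{\mathbf i}=\phi_g(W^1_{i_1},\dots,W^d_{i_d})$ for $\mathbf i\in[N]^d$. The levels sum to $\alpha\le1$.

Put $L=N+h$ and $\eta=h/L$. Identify the cycle $\mathbb Z_L$ with $[L]$, and call $\Pi=\{N+1,\dots,L\}$ the *pad*. Set $S^g_{\mathbf i}=-\infty$ if some coordinate of $\mathbf i$ lies in $\Pi$. For real $u$, let
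$$
R_g(u)=L^{-d}\,\#\{\mathbf i\in\mathbb Z_L^d:S^g_{\mathbf i}\ge u\}.
$$
We will bound the probability of
$$
\mathcal E=\{R_g(F_0)\le\alpha_g\text{ for all }g\},\qquad\text{where } F_0=\max_g S^g_{t_g\mathbf 1}.
$$

The original procedure makes a rejection exactly when
$$
\#\Big\{\mathbf i\in[n]^d:\Psi_{\mathbf i}\ge\max_{t\in\mathcal T}\Psi_{t\mathbf 1}\Big\}\le\frac{\alpha n^d}{K}. \tag{2}
$$
We use two scans for which (2) implies $\mathcal E$. In both, $\beta_s=\beta_{X^s}(\tau)$.

**The plain scan.** Take $N=n$, $h=m$ and $W^s_i=X^s_{i:i+\Delta}$. Let $\mathcal G=\mathcal T$, $t_g=g$, $S^g=\Psi$ and $\alpha_g=\alpha/K$. A gap of $h$ indices in $W^s$ leaves a gap of $\tau$ indices in $X^s$, so $\beta_{W^s}(h)\le\beta_s$. Also $\eta\le\varepsilon$, and (2) implies $\mathcal E$ because $L\ge n$.

**The grouped scan** (for $1\le m\le n$). Take $N=n-m+1$, $h=2m$ and $W^s_i=X^s_{i:i+\Delta+m-1}$. A gap of $h$ indices in $W^s$ leaves a gap of $\tau+1$ indices in $X^s$, so again $\beta_{W^s}(h)\le\beta_s$. Here $L=n+m+1$ and $\eta\le2\varepsilon$.

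There is one test for each nonempty set $\mathcal T_g=\mathcal T\cap((g-1)m,gm]$, given by
$$
t_g=\min\{(g-1)m+1,\,N\},\qquad
S^g_{\mathbf i}=\max_{t\in\mathcal T_g}\Psi_{\mathbf i+(t-t_g)\mathbf 1},\qquad
\alpha_g=\frac{\alpha|\mathcal T_g|}{K}.
$$
Since $0\le t-t_g\le m-1$ for $t\in\mathcal T_g$, these scores have the required form. We have $F_0=\max_{t\in\mathcal T}\Psi_{t\mathbf 1}$ and
$$
\#\{\mathbf i:S^g_{\mathbf i}\ge u\}\le|\mathcal T_g|\cdot\#\{\mathbf i:\Psi_{\mathbf i}\ge u\}.
$$
So (2) implies $\mathcal E$.

Moreover, $|\mathcal G|\le\lceil n/m\rceil\le L/m$. Apart from possibly the last one, the times $t_g$ are at cyclic distance at least $m$ from one another. Therefore
$$
|\mathcal G|\,\eta\le2,\quad\text{and any $5h$ consecutive points of $\mathbb Z_L$ contain $t_g$ for at most 11 tests.} \tag{3}
$$

### 2.2 Removing ties

We may assume that, for each $g$, the scores $S^g_{\mathbf i}$, $\mathbf i\in[N]^d$, are almost surely distinct.

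To see this, attach an independent uniform variable $\zeta^s_i\in[0,1]$ to each $W^s_i$, and add $\kappa\sum_s\zeta^s_{i_s}$ to $S^g_{\mathbf i}$, where $\kappa>0$. This preserves stationarity, independence and the mixing coefficients, and it removes ties.

For each outcome and all sufficiently small $\kappa$, every score that was below $F_0$ stays below the perturbed value of $F_0$. Thus $\mathcal E$ implies the perturbed event $\mathcal E_\kappa$ for all small $\kappa$. Fatou's lemma gives $\mathbb P(\mathcal E)\le\liminf_{\kappa\downarrow0}\mathbb P(\mathcal E_\kappa)$. From now on we assume there are no ties.

### 2.3 A random rotation

Let $\mathbf k$ be uniform on $\mathbb Z_L^d$ and independent of the data. Put
$$
F_g=S^g_{\mathbf k+t_g\mathbf 1},\qquad F=\max_gF_g .
$$
The *winner* $\hat g$ is the first test attaining this maximum. By convention, **an event involving $F_g$ or $F$ includes the requirement that this value is finite**. Define
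$$
R_g^{\mathbf k}(u)=L^{-d}\,\#\{\mathbf i:S^g_{\mathbf i}\ge u,\ i_s\notin\Pi+k_s\text{ for all }s\}.
$$
The following lemma is a version of the switching argument of [1, 3].

**Lemma 4.** $\ \mathbb P(\mathcal E)\le d\eta+2\beta+\mathbb P\big(R^{\mathbf k}_{\hat g}(F)\le\alpha_{\hat g}\big)$.

*Proof.* Fix $\mathbf k$, with representatives $0\le k_s<L$. Let
$$
A_s=\{i\in[N]:i+k_s\notin\Pi\}=\{1,\dots,N-k_s\}\cup\{L-k_s+1,\dots,N\},
$$
and put $A=\prod_sA_s$. Adding $k_s$ modulo $L$ maps these two intervals to $\{k_s+1,\dots,N\}$ and $\{1,\dots,k_s-h\}$. If both intervals are nonempty, they are separated by $h$ indices, and so are their images.

Put $\widetilde W^s_i=W^s_{i+k_s}$ for $i\in A_s$. By stationarity and mixing, the laws of $W^s_{A_s}$ and $\widetilde W^s_{A_s}$ are each within $\beta_s$ of the same product law. Hence the families $(W^s_{A_s})_s$ and $(\widetilde W^s_{A_s})_s$ are within $2\beta$ in total variation.

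Consider the following property of such a family:

> Some test has $t_g\mathbf 1\in A$. If $g$ is the first of these tests with the largest score at $t_g\mathbf 1$, then at most $\alpha_gL^d$ points of $A$ have a $g$-score at least that large.

Let $g_0$ be the first test attaining $F_0$. If $\mathcal E$ holds and $t_{g_0}\mathbf 1\in A$, the unrotated family has the property.

For the rotated family, the property is exactly the event $R^{\mathbf k}_{\hat g}(F)\le\alpha_{\hat g}$. Indeed, $t_g\mathbf 1\in A$ if and only if $F_g$ is finite, and $A_s+k_s=[N]\setminus(\Pi+k_s)$.

Now average over $\mathbf k$. Since $g_0$ is independent of $\mathbf k$, we have $\mathbb P(t_{g_0}\mathbf 1\notin A)\le d\eta$. ∎

Given the data, $\mathbf k+t_g\mathbf 1$ is uniform. As there are no ties, the rank $L^dR_g(F_g)$ takes each positive integer value with probability at most $L^{-d}$. A union bound over $g$ gives
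$$
\mathbb P\big(R_{\hat g}(F)\le\alpha_{\hat g}\big)\le\alpha. \tag{4}
$$
Let $U$ be uniform on $[0,1)$ and independent of everything else, and put
$$
\theta_g=L^{-d}\big(\lfloor\alpha_gL^d\rfloor+U\big).
$$
A multiple of $L^{-d}$ is at most $\alpha_g$ if and only if it is at most $\theta_g$. The same fact about ranks shows that, for every real interval $I$,
$$
\mathbb P\big(R_g(F_g)-\theta_g\in I\ \big|\ W^1,\dots,W^d\big)\le\operatorname{length}(I). \tag{5}
$$
This remains true if we also condition on variables that, jointly with the data, are independent of $(\mathbf k,U)$.

Define
$$
Z=R_{\hat g}(F)-\theta_{\hat g},\qquad
D_s=L^{-d}\,\#\{\mathbf i:S^{\hat g}_{\mathbf i}\ge F,\ i_s\in\Pi+k_s\}\le\eta .
$$
The event $R^{\mathbf k}_{\hat g}(F)\le\alpha_{\hat g}$ implies $Z\le\sum_sD_s$. Lemma 4 and (4) therefore give
$$
\mathbb P(\mathcal E)\le\alpha+d\eta+2\beta+\mathbb P\Big(0<Z\le\sum_{s=1}^dD_s\Big). \tag{6}
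$$

## 3. The deleted block rarely changes the decision

This section contains the main estimate.

**Proposition 5.** Suppose a scan satisfies (3) and $0<\eta\le1/10$. For every $s\in[d]$ and $c\ge1$,
$$
\mathbb P(|Z|\le cD_s)\le490\,(c+4)^2(\eta+\beta_s).
$$

### 3.1 Notation

By symmetry, take $s=1$. Throughout this section we condition on $W^2,\dots,W^d$. This does not change the law of $W=W^1$. Put $\delta=\eta+\beta_1$, and let $W'$ be a copy of $W$ independent of everything else.

We use the following consequence of mixing. Suppose $A\subseteq[N]$ is an interval and every point of $B\subseteq[N]$ is at distance greater than $h$ from $A$. Then
$$
d_{\rm TV}\big((W_A,W_B),\ (W'_{1:|A|},W_B)\big)\le3\beta_1. \tag{7}
$$
To prove this, split $B$ into its parts $B^-$ and $B^+$ to the left and right of $A$. Making $W_{B^-},W_A,W_{B^+}$ independent costs at most $2\beta_1$. Restoring the joint law of $(W_{B^-},W_{B^+})$ costs at most $\beta_1$. Finally, $W_A$ and $W'_{1:|A|}$ have the same law.

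The contribution of an observation $w$ to the rank function is
$$
r_g(w,u)=L^{-d}\,\#\{(i_2,\dots,i_d)\in[N]^{d-1}:\phi_g(w,W^2_{i_2},\dots,W^d_{i_d})\ge u\}.
$$
It lies in $[0,1/L]$ and is a nonincreasing, left-continuous step function of $u$. In particular, the suprema over $u$ below can be restricted to rational $u$, so they are measurable. For $A\subseteq\mathbb Z_L$, write
$$
v_g(A,u)=\sum_{i\in A\cap[N]}r_g(W_i,u),\qquad v'_g(u)=\sum_{i=1}^hr_g(W'_i,u).
$$
Thus $R_g(u)=v_g([N],u)$.

For any deterministic subfamily $\mathcal H\subseteq\mathcal G$, define $\hat g$, $F$ and $Z$ as before, but choose the winner only among $\mathcal H$. If $\mathcal H$ is empty, events about the winner are empty. For $j\in\mathbb Z$, put
$$
I_j=\Pi+k_1+jh,\qquad V_j=v_{\hat g}(I_j,F),\qquad V'=v'_{\hat g}(F).
$$
All the $V_j$ and $V'$ lie in $[0,\eta]$. Any five consecutive blocks $I_j$ are disjoint, since $L\ge10h$. Define
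$$
\Gamma(c)=\sup_{\mathcal H,\,j}\mathbb P(|Z|\le cV_j),\qquad
\Theta(c)=\max_{\mathcal H}\mathbb P(|Z|\le cV').
$$
When $\mathcal H=\mathcal G$ we have $D_1=V_0$. So it suffices to bound $\Gamma(c)$.

### 3.2 An independent block

**Lemma 6.** For $c\ge1$, $\ \Theta(c)\le5c(c+5)\,\delta$.

*Proof.* Put $x_g=\alpha_g+(c+1)\eta$ and
$$
M_g=\sup\{v'_g(u):R_g(u)\le x_g\}.
$$
This variable depends only on $(W,W')$.

Suppose $|Z|\le cV'$ and the winner is $g$. Since $\theta_g\le\alpha_g+L^{-d}\le\alpha_g+\eta$, we have $R_g(F_g)\le x_g$. Hence $V'\le M_g$, and so $|R_g(F_g)-\theta_g|\le cM_g$. Applying (5) conditionally on $(W,W')$ gives
$$
\Theta(c)\le2c\sum_{g\in\mathcal G}\mathbb E M_g. \tag{8}
$$

Choose disjoint intervals $A_1,\dots,A_\nu\subseteq[N]$ of $h$ points each, where
$$
\nu=\lfloor N/h\rfloor\ge\frac1\eta-2\ge\frac4{5\eta}.
$$
Let $B_l$ be the set of points of $[N]$ at distance greater than $h$ from $A_l$. It omits at most $3h$ points, so
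$$
R_g(u)-3\eta\le v_g(B_l,u)\le R_g(u).
$$
Using these two inequalities, and applying (7) to a function with values in $[0,\eta]$, we obtain
$$
\begin{aligned}
\mathbb EM_g
&\le\mathbb E\sup\{v'_g(u):v_g(B_l,u)\le x_g\}\\
&\le3\beta_1\eta+\mathbb E\sup\{v_g(A_l,u):v_g(B_l,u)\le x_g\}\\
&\le3\beta_1\eta+\mathbb E\sup\{v_g(A_l,u):R_g(u)\le x_g+3\eta\}.
\end{aligned}
$$
In the last line, the constraint on $u$ does not depend on $l$. Each $v_g(A_l,\cdot)$ is nonincreasing and takes finitely many values, so the $\nu$ suprema are attained at a common $u$. As the $A_l$ are disjoint, these suprema sum to at most $x_g+3\eta$. Averaging over $l$ gives
$$
\mathbb EM_g\le3\beta_1\eta+\tfrac54\eta\big(\alpha_g+(c+4)\eta\big).
$$
Now $|\mathcal G|\eta\le2$ and $\sum_g\alpha_g\le1$. By (8),
$$
\Theta(c)\le2c\Big(6\beta_1+\tfrac54(2c+9)\eta\Big)\le5c(c+5)\delta.\qquad∎
$$

### 3.3 The contraction

**Lemma 7.** For $c\ge1$,
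$$
\Gamma(c)\le22c\eta+9\beta_1+60\,\Theta(c)+3\,\Theta(c+3)+\tfrac14\Gamma(c+3).
$$

*Proof.* Fix $\mathcal H$ and $j$. We bound the probability of $\{|Z|\le cV_j\}$.

**Step 1: remove nearby tests.** Call $g$ *near* if $k_1+t_g\in I_{j-2}\cup\dots\cup I_{j+2}$. This condition does not depend on $\mathbf k$. By (3), at most 11 tests are near.

If the winner $g$ is near and $|Z|\le cV_j$, then $|R_g(F_g)-\theta_g|\le c\eta$. By (5), the total probability of this case is at most $22c\eta$.

Otherwise, the winner in $\mathcal H$ is also the winner in the deterministic subfamily $\mathcal H'\subseteq\mathcal H$ of tests that are not near. From now on, all quantities refer to $\mathcal H'$.

**Step 2: remove small values of $V_j$.** The variable $v'_g(u)$ takes finitely many values. Let $\lambda(g,u)$ be the least $x\ge0$ with $\mathbb P(v'_g(u)>x)\le1/60$, and put $\lambda=\lambda(\hat g,F)$. When $F$ is finite,
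$$
\mathbb P(V'>\lambda\mid W,\mathbf k,U)\le\tfrac1{60}\le\mathbb P(V'\ge\lambda\mid W,\mathbf k,U). \tag{9}
$$
The second inequality gives
$$
\mathbb P(|Z|\le c\lambda)\le60\,\mathbb P(|Z|\le c\lambda,\ V'\ge\lambda)\le60\,\Theta(c).
$$
It remains to bound the probability of
$$
E=\{|Z|\le cV_j,\ V_j>\lambda\}.
$$

**Step 3: find a block whose neighbours can be discarded.** Put
$$
Q_l=\max\{V_{l-2},V_l,V_{l+2}\},\qquad Z_l=Z-V_{l-1}-V_l-V_{l+1}.
$$
There is always an $l\in\{j-1,j,j+1\}$ such that
$$
V_l\ge V_j\quad\text{and}\quad\max\{V_{l-1},V_l,V_{l+1}\}\le Q_l .
$$
Indeed, if the maximum of $V_{j-2},\dots,V_{j+2}$ is attained at one of the three middle indices, take $l$ to be that index. Otherwise take $l=j$.

For this $l$ we also have $V_j\le Q_l$. Hence $E\subseteq E_{j-1}\cup E_j\cup E_{j+1}$, where
$$
E_l=\{V_l>\lambda,\ \ -(c+3)Q_l\le Z_l\le cQ_l\}.
$$

**Step 4: replace that block by an independent one.** Fix $l\in\{j-1,j,j+1\}$ and condition on $(\mathbf k,U)$. Let
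$$
A=I_l\cap[N],\qquad B=[N]\setminus(I_{l-1}\cup I_l\cup I_{l+1}).
$$
An arc of $h$ points cannot cross the entire pad. So $A$ is an interval of $[N]$, possibly empty, with $|A|\le h$. Every point of $B$ is at distance greater than $h$ from $A$.

By Step 1, $\hat g$, $F$ and $\lambda$ are functions of $W_B$. So are $V_{l-2}$, $V_{l+2}$ and $Z_l=v_{\hat g}(B,F)-\theta_{\hat g}$. Therefore $E_l$ is determined by $(W_A,W_B)$, and $W_A$ enters only through $V_l$.

By (7), we can replace $W_A$ by $W'_{1:|A|}$ at a cost of $3\beta_1$. This turns $V_l$ into
$$
\sum_{i=1}^{|A|}r_{\hat g}(W'_i,F)\le V'.
$$
With $Z_l$, $V_{l\pm2}$ and $\lambda$ held fixed, the conditions defining $E_l$ are preserved when $V_l$ increases. Writing $Q'=\max\{V_{l-2},V',V_{l+2}\}$ and averaging over $(\mathbf k,U)$, we get
$$
\mathbb P(E_l)\le3\beta_1+\mathbb P\big(V'>\lambda,\ -(c+3)Q'\le Z_l\le cQ'\big).
$$

**Step 5: restore the three original blocks.** Since $Z=Z_l+V_{l-1}+V_l+V_{l+1}$, the last event implies
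$$
|Z|\le(c+3)\max\{V',V_{l-2},V_{l-1},V_l,V_{l+1},V_{l+2}\}.
$$
The first inequality in (9) now gives
$$
\begin{aligned}
\mathbb P(E_l)&\le3\beta_1+\Theta(c+3)+\sum_{i=l-2}^{l+2}\mathbb P\big(V'>\lambda,\ |Z|\le(c+3)V_i\big)\\
&\le3\beta_1+\Theta(c+3)+\tfrac5{60}\Gamma(c+3).
\end{aligned}
$$
Sum over the three values of $l$, and add the costs from Steps 1 and 2. ∎

*Proof of Proposition 5.* By Lemmas 6 and 7,
$$
\Gamma(c)\le(315c^2+1687c+369)\,\delta+\tfrac14\Gamma(c+3)\le315(c+3)^2\delta+\tfrac14\Gamma(c+3).
$$
Iterating, and using $\Gamma\le1$, we find for $c\ge1$ that
$$
\Gamma(c)\le315\,\delta\sum_{r\ge0}4^{-r}(c+3+3r)^2=420\big((c+4)^2+4\big)\delta\le490(c+4)^2\delta .
$$
Finally, average over $W^2,\dots,W^d$. ∎

## 4. Proofs of the upper bounds

*Proof of Theorem 1.* If $m=0$, use the plain scan. Then $\eta=0$ and every $D_s=0$, so (6) gives $\mathrm{FWER}\le\alpha+2\beta$. If $\varepsilon>1/20$, the claimed bound exceeds 1.

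Otherwise use the grouped scan. It satisfies (3) and $0<\eta\le2\varepsilon\le1/10$. If $0<Z\le\sum_sD_s$, then $|Z|\le dD_s$ for some $s$. So (6) and Proposition 5, with $c=d$, give
$$
\mathrm{FWER}\le\alpha+d\eta+2\beta+490(d+4)^2(d\eta+\beta)\le\alpha+1000\,d(d+4)^2(\varepsilon+\beta).\qquad∎
$$

*Proof of Proposition 3.* For (b), use the grouped scan, which has $G$ tests. By (5), $\mathbb P(0<Z\le d\eta)\le Gd\eta$. Now apply (6) and $\eta\le2\varepsilon$.

For (a), use the plain scan. All its tests share one score array, and this remains true after ties are removed. Put $M=\lfloor\alpha L^d/K\rfloor$. If $M=0$, no rejection is possible, so assume $M\ge1$.

Condition on the data, and list the points $\mathbf i(1),\mathbf i(2),\dots$ of $[n]^d$ in decreasing order of score. Let $N_{\mathbf k}(r)$ count the points among the first $r$ that have $i_s\in\Pi+k_s$ for some $s$. The event on the right of Lemma 4 says that the rank $r$ of the winning point satisfies $r-N_{\mathbf k}(r)\le M$. Note that $r-N_{\mathbf k}(r)$ is nondecreasing in $r$. There are three cases.

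- The case $r\le M$ has probability at most $KM/L^d\le\alpha$.
- If $r>2M$, then $N_{\mathbf k}(2M)\ge M$. Since $\mathbb EN_{\mathbf k}(2M)\le2Md\eta$, this has probability at most $2d\eta$.
- If $r=M+x$ with $1\le x\le M$, then $\mathbf k=\mathbf i(r)-t\mathbf 1$ for some $t\in\mathcal T$, and $N_{\mathbf k}(r)\ge x$. We have
$$
\sum_{t\in\mathbb Z_L}N_{\mathbf i(r)-t\mathbf 1}(r)\le dmr\le2dmM.
$$
So at most $\min\{K,2dmM/x\}$ values of $\mathbf k$ qualify for this $x$.

The third case therefore has total probability at most
$$
L^{-d}\int_0^M\min\Big\{K,\frac{2dmM}{x}\Big\}\,dx\le\frac{2dm\alpha}{K}\Big(1+\log_+\frac K{2dm}\Big).
$$
Lemma 4 and $\eta\le\varepsilon$ complete the proof. ∎

## 5. Proof of Theorem 2

It suffices to treat $d=2$, since $\psi$ can ignore the other series. We call the two series $X$ and $Y$. The first will contain rare increasing ramps whose scores lie just at the rejection threshold.

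### 5.1 The construction

Fix an integer $2\le\ell\le n$ and a number $0\le q\le1/(50n)$. For $i,j\in\mathbb Z$, take independent variables
$$
U_i,\,Y_j\sim\mathrm{Unif}[0,1),\qquad \xi_i\sim\mathrm{Bernoulli}(q).
$$
Call $i$ a *start* if $\xi_i=1$. Let $A_i$ be the least $r\in[\ell]$ with $\xi_{i-r+1}=1$, and set $A_i=0$ if there is none. Put $\theta=\alpha-1/n$ and $H_{ij}=(U_i+Y_j)\bmod1$. Define
$$
\Psi_{ij}=\begin{cases}
\ell+2-H_{ij},&A_i=0,\ H_{ij}<\theta,\\
A_i+Y_j,&A_i\ge1,\\
-H_{ij},&A_i=0,\ H_{ij}\ge\theta.
\end{cases}
$$
Scores in the first line exceed those in the second, which exceed those in the third.

**Lemma 8.** For this array, $\mathbb P(p_n\le\alpha)\ge\alpha+\ell q/8$.

*Proof.* Let $B=n^{-2}\#\{(i,j)\in[n]^2:H_{ij}<\theta\}$. The $H_{ij}$ are uniform and pairwise independent. Hence $\mathbb EB=\theta$ and
$$
\mathbb E(B-\theta)_+=\tfrac12\mathbb E|B-\theta|\le\frac{\sqrt\theta}{2n}\le\frac{0.16}{n}. \tag{10}
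$$
Condition on $\xi$. Only starts in $[2-\ell,n]$ affect the array, and we count only those. Consider three disjoint cases.

*Case 1: there is no start.* The array has no ties, and its law is invariant under row and column permutations. So the rank of $\Psi_{nn}$ is uniform on $[n^2]$, and the rejection probability is $\alpha$.

*Case 2: there is a start, but $A_n=0$.* Rejection occurs whenever $H_{nn}<\theta$ and $H_{nn}$ is among the $\alpha n^2$ smallest $H_{ij}$. By symmetry and (10), this has probability
$$
\mathbb E\min\{B,\alpha\}\ge\theta-\mathbb E(B-\theta)_+\ge\alpha-1.16/n .
$$

*Case 3: there is exactly one start, and it lies in $[n-\ell+1,n]$.* Then $A_n>A_i$ for all $1\le i<n$. Hence $p_n\le B+J/n^2$, where $J=\#\{j\in[n]:Y_j\ge Y_n\}$. The rank $J$ is uniform on $[n]$. It is independent of $B$, because $B$ is symmetric in $Y_1,\dots,Y_n$. Since $n^2(\alpha-B)$ is an integer, the rejection probability is at least
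$$
\mathbb E\min\{1,\,n(\alpha-B)_+\}\ge1-n\,\mathbb E(B-\theta)_+\ge0.84 .
$$

Cases 1 and 2 together have probability at least $1-\ell q$. Case 2 has probability at most $nq$. Case 3 has probability $\ell q(1-q)^{n+\ell-2}\ge0.96\,\ell q$. Using $\alpha\le0.1$ and $\ell\ge2$,
$$
\begin{aligned}
\mathbb P(p_n\le\alpha)&\ge\alpha(1-\ell q)-1.16\,q+0.84\cdot0.96\,\ell q\\
&\ge\alpha+(0.8064-0.1-0.58)\,\ell q\ \ge\ \alpha+\ell q/8.\qquad∎
\end{aligned}
$$

### 5.2 Choice of parameters

Put
$$
r_0=\min_{\tau\ge0}\{\tau/n+b(\tau)\}\le1,\qquad r_1=\min\{1,\Delta/n\}.
$$
Then $\mathcal R(b)\le r_0+r_1$. The assumptions imply $n\ge10$. In both constructions below, $Y$ is i.i.d., so its mixing coefficients vanish.

**An excess of $r_0/800$.** Take $\ell=\lfloor nr_0/2\rfloor+2\le n$ and $q=r_0/(100\ell)\le1/(50n)$. Let $X_i=(U_i,A_i)$, a stationary sequence. Then $\Psi_{ij}$ is a function of the first entries of the two windows.

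The vectors $X_{1:i}$ and $X_{i+\tau+1:T}$ share at most $(\ell-1-\tau)_+$ of the underlying independent variables, all of them $\xi$'s. So $\beta_X(\tau)=0$ for $\tau\ge\ell-1$.

For $\tau\le\ell-2\le nr_0/2$, resample the shared variables in the second vector. This makes the two vectors independent without changing their marginal laws, and it alters the pair with probability at most $2\ell q$. Thus
$$
\beta_X(\tau)\le r_0/50\le r_0-\tau/n\le b(\tau).
$$
Lemma 8 gives an excess of at least $\ell q/8=r_0/800$.

**An excess of $r_1/400$, when $\Delta\ge1$.** Take $\ell=\min\{\Delta+1,n\}$ and $q=1/(50n)$. Let $X_i=(U_i,\xi_{i-\Delta})$, an i.i.d. sequence. Since $\ell-1\le\Delta$, the window $X_{i:i+\Delta}$ determines $(U_i,A_i)$. So $\Psi$ has the required form. Lemma 8 gives an excess of at least $\ell/(400n)\ge r_1/400$.

The better of the two constructions, or the first if $\Delta=0$, has excess at least
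$$
\max\Big\{\frac{r_0}{800},\frac{r_1}{400}\Big\}\ge\frac{r_0+r_1}{1200}\ge\frac{\mathcal R(b)}{1200}.
$$
This proves Theorem 2. ∎

## References

1. R. Liang, S. Dyson, R. F. Barber and D. E. Holz. *False positive control in time series coincidence detection.* arXiv:2512.17372, 2025.
2. K. D. Harris. *A shift test for independence in generic time series.* arXiv:2012.06862, 2020.
3. R. F. Barber and A. Pananjady. *Predictive inference for time series: why is split conformal effective despite temporal dependence?* arXiv:2510.02471, 2025.
4. R. I. Oliveira, P. Orenstein, T. Ramos and J. V. Romano. *Split conformal prediction and non-exchangeable data.* Journal of Machine Learning Research 25, 2024.
5. H. Jiang, R. F. Barber, A. Pananjady and Y. Xie. *Leave a window out: modifying the jackknife for predictive inference in time series.* arXiv:2605.30292, 2026.
6. P. S. Zhai, M. Cheng and W. B. Wu. *Conformal coverage for time series: validity and inference.* arXiv:2609.33868, 2026.
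7. L. H. Y. Chen and Q.-M. Shao. *Normal approximation under local dependence.* Annals of Probability 32, 1985–2028, 2004.
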